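\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\K}{\mathbb{K}}
\newcommand{\icg}{\mathsf{ICG}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\sder}{\mathfrak{sder}}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\hkrv}{\widehat{\mathfrak{krv}}}
\newcommand{\hkrvk}{\widehat{\mathfrak{krv}}^{(k)}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\title{Cabling and the loop filtration on the Kashiwara-Vergne Lie algebra}
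\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Felder used internally connected graphs to construct a decreasing sequence of Lie subalgebras of the Kashiwara-Vergne Lie algebra $\hkrv_2$ with intersection $\grt_1\oplus\K t$. We give a short proof of his theorem which uses neither Kontsevich's graph complex $\GC_2$ nor any $L_\infty$-structure. It rests on a description of these subalgebras in terms of cablings of special derivations.
\end{abstract}

\maketitle

\section*{Introduction}

A. Alekseev and C. Torossian \cite{AT} embedded the Grothendieck-Teichm\"uller Lie algebra $\grt_1$ into the Kashiwara-Vergne Lie algebra $\hkrv_2$, a Lie subalgebra of the Lie algebra $\sder_2$ of special derivations. They asked whether $\grt_1$ and the central element $t$ span all of $\hkrv_2$. In \cite{Felder}, M. Felder divided the passage from one Lie algebra to the other into infinitely many steps. His construction takes place in the complexes $\icg(n)$ of internally connected graphs of P. \v Severa and T. Willwacher \cite{SW}. These carry a vertex splitting differential $d$ and a cosimplicial differential $\delta$, and the tree part of a degree zero element of $\icg(n)$ is a special derivation. The space $\hkrvk_2$ consists of the tree parts of those $X\in\icg(2)$ of degree zero which solve
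\begin{equation*}
dX=\delta Y \mod k+1\text{ internal loops}
\end{equation*}
for some $Y\in\icg(1)$. The purpose of this text is to give a simpler proof of his main result.

\begin{theorem}[\cite{Felder}, Theorem 1]\label{thm:main}
The subspaces $\hkrvk_2\subset\sder_2$, $k\geq1$, have the following properties.
\begin{enumerate}
\item Each of them is a Lie subalgebra of $\sder_2$.
\item $\grt_1\subset\dots\subset\hkrv_2^{(k+1)}\subset\hkrvk_2\subset\dots\subset\hkrv_2^{(1)}=\hkrv_2$.
\item $\bigcap_{k\geq1}\hkrvk_2=\grt_1\oplus\K t$.
\end{enumerate}
\end{theorem}

The proof in \cite{Felder}, which is the only one we know of, passes through M. Kontsevich's graph complex $\GC_2$. There, $Y$ is first replaced by a cocycle of $\GC_2$ with a marked vertex, using a comparison theorem from \cite{Willwacher} and the reduction to graphs without cut vertices from \cite{CGV}. A solution for the bracket of two elements is then assembled from the action of $\GC_2$ on the operad of graphs. Finally, the intersection is identified by means of T. Willwacher's theorem $H^0(\GC_2)\cong\grt_1$ and the explicit form of this isomorphism.

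We use none of these tools, and we never take the bracket of two graphs. Instead, we count. In a given weight, a graph with many loops has few legs, so it can touch only few external vertices. We therefore spread a derivation $u\in\sder_2$ over $N$ vertices. Each bracketing $T$ of the word $12\cdots N$ gives a Lie algebra homomorphism $u\mapsto u^T\in\sder_N$, for instance
\begin{equation*}
u^{(12)3}=u^{1,2}+u^{12,3},\qquad u^{1(23)}=u^{2,3}+u^{1,23}.
\end{equation*}
Let $\frakt_N\subset\sder_N$ be the Drinfeld-Kohno Lie algebra, and let $J_N^k\subset\sder_N$ be the ideal spanned in weight $w$ by the trees touching at most $w-k$ external vertices. We show in Proposition \ref{prop:criterion} that
\begin{equation*}
u\in\hkrvk_2\iff\text{for all $N$, the class of $u^T$ modulo $\frakt_N+J_N^k$ does not depend on $T$.}
\end{equation*}
The right hand side is preserved by the bracket for formal reasons, and for large $k$ it reduces to $\delta u\in\frakt_3$, which gives the equations of $\grt_1$. The results we quote are the basic properties of special derivations and the embedding of $\grt_1$ from \cite{AT}, and the description of $H(\icg(n))$ and of the graphs with at most one loop from \cite{SW}. No result of \cite{Felder} is used.

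Several ingredients have earlier sources. The elements $u^T$ are infinitesimal versions of the automorphisms attached to parenthesized words by A. Alekseev, B. Enriquez and C. Torossian \cite{AET}, and the action of $\grt_1$ on the $\frakt_N$ goes back to V. Drinfeld \cite{Drinfeld} and Y. Ihara \cite{Ihara}. The ideal $J_N^0$ of trees with a repeated label is familiar from link homotopy \cite{BarNatan}. Polarization is the standard way of computing the cohomology of $\delta$, and it is applied to graphs in \cite{Willwacher}. The deduction of antisymmetry from the pentagon equation in Proposition \ref{prop:grt} is H. Furusho's \cite{Furusho}. Other weakenings of the pentagon equation related to $\hkrv_2$ are studied by Y. Kuno \cite{Kuno} and M. Ren \cite{Ren}, and an analogous loop filtration for surfaces by F. Naef and T. Willwacher \cite{NW}. We have not found the criterion above in the literature.

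\section{Preliminaries: Results on special derivations}

The ground field $\K$ has characteristic zero. The spaces $\sder_n$ and $\tr_n$ are recalled in the appendix. All our spaces are graded by a \emph{weight} and completed with respect to it. All our conditions are homogeneous, so they may be checked one weight at a time.

Let $A_1,\dots,A_n$ be disjoint non-empty subsets of $\{1,\dots,N\}$. We write $x_A=\sum_{j\in A}x_j$ and $AB=A\cup B$. The \emph{cabling} $u^{A_1,\dots,A_n}\in\sder_N$ of $u=(a_1,\dots,a_n)\in\sder_n$ is the derivation
\begin{equation*}
x_j\mapsto[x_j,a_i(x_{A_1},\dots,x_{A_n})]\quad\text{for }j\in A_i,
\end{equation*}
which kills the remaining generators. The differential $\delta$ is the usual alternating sum of cablings. For $n=1,2,3$ it reads
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta u&=u^{2}-u^{12}+u^{1},\\
\delta u&=u^{2,3}-u^{12,3}+u^{1,23}-u^{1,2},\\
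\delta u&=u^{2,3,4}-u^{12,3,4}+u^{1,23,4}-u^{1,2,34}+u^{1,2,3},
\end{aligned}
\end{equation}
and $\delta^2=0$. The following facts can be found in (\cite{AT}, Section 3).
\begin{itemize}
\item Cabling is a Lie algebra homomorphism.
\item We have $\sder_1=0$. The weight one part of $\sder_2$ is spanned by the central element $t=(x_2,x_1)$, and $\delta$ is injective on $\sder_2$ in weight $\geq2$.
\item The elements $t^{i,j}=t^{j,i}$ generate the Drinfeld-Kohno Lie algebra $\frakt_n\subset\sder_n$, with defining relations $[t^{i,j},t^{k,l}]=[t^{i,j}+t^{i,k},t^{j,k}]=0$ for distinct indices. In weight $\geq2$, $\frakt_3$ agrees with the free Lie algebra on $t^{1,2}$ and $t^{2,3}$.
\item We have $t^{A,B}=\sum_{i\in A,j\in B}t^{i,j}$. In particular, cabling maps $\frakt_n$ to $\frakt_N$.
\end{itemize}
For $S=\{s_1,\dots,s_m\}\subset\{1,\dots,N\}$, we denote by $\sder_S\subset\sder_N$ the Lie subalgebra of all $v^{s_1,\dots,s_m}$ with $v\in\sder_m$. The next observation is also made in \cite{AT}.

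\begin{lemma}\label{lemma:commute}
If $S$ is contained in one of the $A_i$, or is disjoint from all of them, then $U=u^{A_1,\dots,A_n}$ commutes with every $v\in\sder_S$.
\end{lemma}

\begin{proof}
The derivation $v$ kills $x_{A_1},\dots,x_{A_n}$ and all $x_j$ with $j\notin S$. Hence $vUx_j=0=Uvx_j$ for $j\notin S$. On the Lie algebra generated by the $x_j$ with $j\in S$, which $v$ preserves, $U$ acts as $[-,a]$ for some Lie series $a$ in $x_{A_1},\dots,x_{A_n}$. Hence $vUx_j=[vx_j,a]=Uvx_j$ for $j\in S$.
\end{proof}

\begin{definition}
The Lie algebra $\grt_1$ consists of the Lie series $\psi(a,b)$ such that
\begin{gather}
\psi(a,b)+\psi(b,a)=0,\label{eq:anti}\\
\psi(a,b)+\psi(b,c)+\psi(c,a)=0\quad\text{for }c=-a-b,\label{eq:hexagon}\\
\delta\big(\psi(t^{1,2},t^{2,3})\big)=0\quad\text{in }\frakt_4.\label{eq:pentagon}
\end{gather}
\end{definition}

Equation \eqref{eq:pentagon} is the pentagon equation. The system has no non-zero solution of weight one.

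\begin{theorem}[\cite{AT}, Section 4]\label{thm:AT}
The map $\psi\mapsto\Psi=(\psi(-x_1-x_2,x_1),\psi(-x_1-x_2,x_2))$ is an injective Lie algebra homomorphism $\grt_1\to\sder_2$, and $\delta\Psi=\psi(t^{1,2},t^{2,3})$.
\end{theorem}

We identify $\grt_1$ with its image.

\begin{proposition}\label{prop:grt}
Let $u\in\sder_2$ have weight $\geq2$. Then $u\in\grt_1$ if and only if $\delta u\in\frakt_3$. In this case, $u^{2,1}=u$.
\end{proposition}

\begin{proof}
One implication is contained in Theorem \ref{thm:AT}. For the other, write $\delta u=\psi(t^{1,2},t^{2,3})$. Equation \eqref{eq:pentagon} holds since $\delta^2=0$. The assignment
\begin{equation*}
t^{1,2},t^{3,4}\mapsto a,\qquad t^{2,3},t^{1,4}\mapsto b,\qquad t^{1,3},t^{2,4}\mapsto c=-a-b
\end{equation*}
respects the relations of $\frakt_4$, so it defines a homomorphism $\rho$ to the free Lie algebra on $a$ and $b$. It sends \eqref{eq:pentagon} to
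\begin{equation*}
\psi(b,a)-\psi(-a,a)+\psi(-b,-b)-\psi(a,-a)+\psi(a,b)=0.
\end{equation*}
The three middle terms vanish in weight $\geq2$, which leaves \eqref{eq:anti}. By \eqref{eq:delta} and \eqref{eq:anti},
\begin{equation*}
\delta(u^{2,1})=-(\delta u)^{3,2,1}=-\psi(t^{2,3},t^{1,2})=\delta u,
\end{equation*}
so $u^{2,1}=u$. For such $u$, the twelve terms of $(\delta u)^{1,2,3}+(\delta u)^{2,3,1}+(\delta u)^{3,1,2}$ cancel in pairs. Applying $\rho$ to this identity in $\frakt_3\subset\frakt_4$ gives \eqref{eq:hexagon}. Thus $\psi\in\grt_1$. Since $\delta\Psi=\delta u$, we have $u=\Psi$.
\end{proof}

\section{The complex of internally connected graphs}

The definitions in this section are those of \cite{SW}.

\begin{definition}
Consider graphs without simple loops, having external vertices $1,\dots,n$, unlabeled internal vertices of valence $\geq3$, and a linear order on the edges. Such a graph is \emph{internally connected} if it touches at least one external vertex and is connected once the external vertices are cut off. The space $\icg(n)$ is spanned by these graphs, subject to the rule that reordering the edges multiplies a graph by the sign of the permutation. A graph with $e$ edges and $v$ internal vertices has degree $1-e+2v$ and weight $e-v$. The differential $d$ is the sum over all ways of splitting a vertex, with the new edge placed last.
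\end{definition}

A graph with a double edge is zero by the sign rule, so it does not matter whether we allow it. A \emph{leg} is an end of an edge at an external vertex. The \emph{support} of a graph is the set of external vertices which have a leg. Splitting an external vertex moves at least two of its legs to a new internal vertex, and joins the two vertices by an edge. Hence $d$ preserves the weight and the support. In particular, it commutes with the projection $\pi$ onto the graphs whose support is all of $\{1,\dots,n\}$.

\subsection{The filtration by internal loops}

By loops we always mean loops avoiding the external vertices. By Euler's formula, a graph of weight $w$ with $\ell$ loops satisfies
\begin{equation}\label{eq:euler}
\#\text{legs}=w+1-\ell.
\end{equation}
Its degree is at most $\ell$, with equality exactly when all internal vertices are trivalent. Let $\mf^k\subset\icg(n)$ be spanned by the graphs with at least $k$ loops, and let $X_\ell$ denote the $\ell$-loop part of $X$. We have $d=d_0+d_1+\dots$, where $d_i$ adds $i$ loops. The part $d_0$ is the splitting of internal vertices.

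Trivalent trees modulo $\im d_0$ are identified with $\sder_n$ (see the appendix). For $X$ of degree zero, we write $[X]\in\sder_n$ for the class of $X_0$, and call it the \emph{tree part} of $X$. It vanishes on $\im d$.

\begin{theorem}[\cite{SW}, Proposition 2 and Section 5]\label{thm:SW}
The cohomology of $(\icg(n),d)$ is concentrated in degree zero, and $X\mapsto[X]$ induces an isomorphism $H^0(\icg(n),d)\cong\frakt_n\subset\sder_n$.
\end{theorem}

\subsection{Cabling and polarization}

For $X\in\icg(n)$, the cabling $X^{A_1,\dots,A_n}\in\icg(N)$ is the sum over all ways of reattaching each leg at $i$ to a vertex in $A_i$. It preserves weight, degree and loop number. It also commutes with $d$: whichever operation comes first, splitting the external vertex $i$ amounts to choosing the legs to be split off, and then a vertex in $A_i$ for the new leg and for each of the others. In degree zero, we have $[X^{A_1,\dots,A_n}]=[X]^{A_1,\dots,A_n}$.

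We define $\delta$ on graphs by \eqref{eq:delta}, so that $\delta^2=0$ and $d\delta=\delta d$. (A convention in which $d$ and $\delta$ anticommute only changes the sign of $Y$ in the equation $dX=\delta Y$.) For $Y\in\icg(1)$, we have
\begin{equation}\label{eq:deltaY}
\delta Y=-\pi(Y^{12}).
\end{equation}

Suppose now that the $A_i$ form a partition of $\{1,\dots,h\}$. In weight $\geq2$, no edge joins two external vertices. We may therefore define $\mu_{A_1,\dots,A_n}:\icg(h)\to\icg(n)$ by merging the vertices of $A_i$ into a single vertex $i$. This map commutes with $d_0$. If all graphs in $Z\in\icg(n)$ have exactly $|A_i|$ legs at $i$, then its \emph{polarization} $\tilde Z=\pi(Z^{A_1,\dots,A_n})$ has exactly one leg at each external vertex, and
\begin{equation}\label{eq:polarization}
\mu_{A_1,\dots,A_n}(\tilde Z)=|A_1|!\cdots|A_n|!\,Z.
\end{equation}
Since a univalent vertex cannot be split, $d\tilde Z=d_0\tilde Z$.

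\begin{lemma}\label{lemma:vanishing}
Let $U\in\icg(n)$ have weight $\geq2$. Assume that either $\deg U<0$, or $\deg U=0$ and $[U]=0$. If $dU\in\mf^k$, then $U\in\mf^k+\im d$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $n$ and all degrees at once. The case $k=0$ is trivial. Let $dU\in\mf^{k+1}$. By the induction hypothesis, we may assume $U\in\mf^k$. Then $d_0U_k=0$. It suffices to show that $U_k=d_0U'$ for some $U'$ with $k$ loops, because then $U-dU'\in\mf^{k+1}$.

Since $d_0$ preserves the valences of the external vertices, we may treat separately each component $Z$ of $U_k$ with fixed valences, ignoring the isolated external vertices. Its polarization satisfies $d\tilde Z=d_0\tilde Z=0$, and has either negative degree or vanishing tree part. By Theorem \ref{thm:SW}, $\tilde Z=dV$ for some $V$ of negative degree. As $dV\in\mf^k$, the induction hypothesis allows us to choose $V\in\mf^k$. Then $\tilde Z=d_0V_k$, and $Z$ is $d_0$-exact by \eqref{eq:polarization}.
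\end{proof}

\begin{corollary}\label{cor:exact}
Let $W\in\icg(n)$ have degree zero and weight $\geq2$. If $[W]\in\frakt_n$ and $dW\in\mf^k$, then $(dW)_k\in\im d_0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:SW}, we can subtract a cocycle so that $[W]=0$. By Lemma \ref{lemma:vanishing}, we can then subtract a coboundary so that $W\in\mf^k$. Neither step changes $dW$, and now $(dW)_k=d_0W_k$.
\end{proof}

\section{The Kashiwara-Vergne Lie algebra}

\subsection{Definitions and the one-loop case}

The Kashiwara-Vergne Lie algebra $\hkrv_2$ consists of the $u\in\sder_2$ such that $\dv u=\delta f$ for some $f=\sum_{w\geq2}f_w\,tr(x_1^w)\in\tr_1$.

\begin{definition}[\cite{Felder}]
For $k\geq0$, let
\begin{equation*}
\hkrvk_2:=\{[X]\mid X\in\icg(2),\ \deg X=0,\ dX-\delta Y\in\mf^{k+1}\text{ for some }Y\in\icg(1)\}.
\end{equation*}
\end{definition}

We may always take $Y$ of degree one. These spaces decrease with $k$, and all of them contain $t$, since the graph with a single edge is closed. As there are no trees of degree one, $\hkrv_2^{(0)}=\sder_2$.

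To describe the case $k=1$, let $E(n)$ be the space of trivalent one-loop graphs in $\icg(n)$ modulo $\im d_0$. By (\cite{SW}, Proposition 5), it is spanned by wheels, and there is an injective map $\iota:E(n)\to\tr_n$ with $\iota(d_1X_0)=\dv[X]$ for all $X$ of degree zero. It sends the wheel whose successive legs lie at $i_1,\dots,i_w$, with a standard order on its edges, to
\begin{equation}\label{eq:iota}
tr(x_{i_1}\cdots x_{i_w})-(-1)^w\,tr(x_{i_w}\cdots x_{i_1}).
\end{equation}
This formula shows that $\iota$ commutes with $\delta$.

\begin{proposition}\label{prop:oneloop}
We have $\hkrv_2^{(1)}=\hkrv_2$.
\end{proposition}

\begin{proof}
Both sides contain $t$, so let $u$ have weight $w\geq2$. The condition $dX-\delta Y\in\mf^2$ reads $d_1X_0+d_0X_1=\delta Y_1$. Hence $u\in\hkrv_2^{(1)}$ if and only if $\dv u\in\delta\iota(E(1))$. For $w$ odd, the weight $w$ part of $\iota(E(1))$ is spanned by $tr(x_1^w)$, and we recover the definition of $\hkrv_2$. For $w$ even, it is zero, and the condition is $\dv u=0$. But in this case, reversing all words changes the sign of $\dv u$ by \eqref{eq:iota}, while it fixes $\delta\, tr(x_1^w)$. So $u\in\hkrv_2$ is also equivalent to $\dv u=0$.
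\end{proof}

\subsection{A description by cablings}

\begin{definition}
Let $J_N^k\subset\sder_N$ be the graded subspace whose weight $w$ part is spanned by the trees with support of cardinality at most $w-k$. Set $\fraka_N^k:=\frakt_N+J_N^k$. We say that $u\in\sder_2$ satisfies condition $(C_k)$ if
\begin{equation*}
(\delta u)^{A,B,C}\in\fraka_N^k
\end{equation*}
for all $N$ and all consecutive non-empty intervals $A,B,C\subset\{1,\dots,N\}$.
\end{definition}

\begin{remark}\label{rmk:large}
In weight $w\leq k+1$, we have $J_3^k=0$, because $\sder_1=0$. So if $u$ has weight $w\leq k+1$ and satisfies $(C_k)$, then $\delta u\in\frakt_3$.
\end{remark}

\begin{proposition}\label{prop:criterion}
An element $u\in\sder_2$ lies in $\hkrvk_2$ if and only if it satisfies $(C_k)$.
\end{proposition}

\begin{proof}
In weight one, both conditions hold, as $\delta t=0$. Let $u$ have weight $w\geq2$. All graphs below have weight $w$. If $[X]=u$ and $R=dX-\delta Y$, then
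\begin{equation}\label{eq:W}
W:=(\delta X)^{A,B,C}\quad\text{satisfies}\quad[W]=(\delta u)^{A,B,C}\quad\text{and}\quad dW=(\delta R)^{A,B,C}.
\end{equation}

Suppose first that $R\in\mf^{k+1}$. By \eqref{eq:euler}, the graphs in $dW$ have at most $w-k$ legs. Write $W=W'+W''$, where $W'$ collects the graphs whose support has more than $w-k$ elements. Since $d$ preserves the support, $dW'=0$. Therefore $[W']\in\frakt_N$ and $[W'']\in J_N^k$, which proves $(C_k)$.

We prove the converse by induction on $k$, the case $k=0$ being trivial. Let $k\geq1$ and assume $(C_k)$. Then $(C_{k-1})$ holds too, so there are $X$ and $Y$ with $[X]=u$ and $R=dX-\delta Y\in\mf^k$. We have to remove $R_k$, whose graphs have exactly
\begin{equation*}
h:=w+1-k
\end{equation*}
legs. Replacing $X$ by $\pi X$ does not change the tree part, since $\sder_1=0$. By \eqref{eq:deltaY}, we may thus assume $R=\pi R$. If $h\leq1$, this forces $R_k=0$ and we are done, so let $h\geq2$.

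For $0<p<h$, let $Z_p$ be the part of $R_k$ with $p$ legs at vertex $1$, so that $R_k=Z_1+\dots+Z_{h-1}$. No graph in $R$ has more than $h$ legs. Hence the polarization of $Z_p$ is
\begin{equation*}
r_p=\pi\big(R^{\{1,\dots,p\},\{p+1,\dots,h\}}\big)\in\icg(h).
\end{equation*}
It has $k$ loops and is invariant under $S_p\times S_{h-p}$. In the rest of the proof, $\equiv$ denotes congruence modulo $\im d_0$.

\begin{enumerate}
\item[(i)] \emph{We have $r_p\equiv r_1$ for all $p$.} For $1<p<h$, consider \eqref{eq:W} with $N=h$, $A=\{1\}$, $B=\{2,\dots,p\}$ and $C=\{p+1,\dots,h\}$. The projection $\pi$ kills $R^{A,B}$ and $R^{B,C}$, so
\begin{equation*}
d\pi W=\pi(R^{A,BC})-\pi(R^{AB,C})=r_1-r_p.
\end{equation*}
On tree parts, $\pi$ preserves $\frakt_h$ by Theorem \ref{thm:SW}. It kills the weight $w$ part of $J_h^k$, since $w-k<h$. Thus $(C_k)$ gives $[\pi W]\in\frakt_h$, and Corollary \ref{cor:exact} applies to $\pi W$.

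\item[(ii)] \emph{We may assume that the class of $r_1$ is $S_h$-invariant.} By (i), it is invariant under $S_1\times S_{h-1}$ and $S_{h-1}\times S_1$. For $h\geq3$, these subgroups generate $S_h$. For $h=2$, we have $w=k+1$, so $u^{2,1}=u$ by Remark \ref{rmk:large} and Proposition \ref{prop:grt}. As $\delta Y$ is symmetric, we may replace $X$ by $\frac12(X+X^{2,1})$. Then $r_1=R_k$ is symmetric.

\item[(iii)] \emph{The term $R_k$ can be removed.} Let $r$ be the average of $r_1$ over $S_h$. By (i) and (ii), $r\equiv r_p$ for all $p$. Set $Y':=\frac1{h!}\mu_{\{1,\dots,h\}}(r)\in\icg(1)$, and abbreviate $\mu_p:=\mu_{\{1,\dots,p\},\{p+1,\dots,h\}}$. By \eqref{eq:deltaY}, the invariance of $r$, and \eqref{eq:polarization},
\begin{equation*}
-\delta Y'=\frac1{h!}\sum_{p=1}^{h-1}\binom hp\mu_p(r)\equiv\sum_{p=1}^{h-1}\frac{\mu_p(r_p)}{p!\,(h-p)!}=R_k.
\end{equation*}
So $R_k+\delta Y'=d_0X'$ for some $X'$ of degree zero with $k$ loops. It follows that
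\begin{equation*}
d(X-X')-\delta(Y-Y')=R+\delta Y'-dX'\in\mf^{k+1}.
\end{equation*}
\end{enumerate}
Since $k\geq1$, we have $[X-X']=u$. Hence $u\in\hkrvk_2$.
\end{proof}

\subsection{The Lie bracket}

From here on, no graphs with loops appear.

\begin{theorem}\label{thm:lie}
For every $k\geq1$, the space $\hkrvk_2$ is closed under the bracket of $\sder_2$.
\end{theorem}

The proof needs one lemma and a reformulation of $(C_k)$.

\begin{lemma}\label{lemma:ideal}
The space $J_N^k$ is an ideal of $\sder_N$. In particular, $\fraka_N^k$ is a Lie subalgebra.
\end{lemma}

\begin{proof}
Take trees $v,v'$ with weights $w,w'$ and supports $S,S'$, where $|S|\leq w-k$. By \eqref{eq:euler}, $|S'|\leq w'+1$. If $S$ and $S'$ are disjoint, then $[v,v']=0$. Otherwise $|S\cup S'|\leq w+w'-k$, and $[v,v']$ is an element of $\sder_{S\cup S'}$ of weight $w+w'$.
\end{proof}

We record a complete bracketing $T$ of the word $12\cdots N$ by its $N-1$ products, each of which is a pair $(A,B)$ of adjacent intervals. For $u\in\sder_2$, set
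\begin{equation*}
u^T:=\sum_{(A,B)\in T}u^{A,B}\in\sder_N.
\end{equation*}
Two different pairs of $T$ either have disjoint unions, or the union of one is contained in a member of the other. By Lemma \ref{lemma:commute}, cablings along different pairs commute. Since $t$ is central in $\sder_2$, we obtain
\begin{equation}\label{eq:T}
[u,v]^T=[u^T,v^T]\qquad\text{and}\qquad[u^T,t^{A,B}]=0\quad\text{for }(A,B)\in T.
\end{equation}
If $T'$ arises from $T$ by an associativity move $(AB)C\to A(BC)$, then $u^{T'}-u^T=(\delta u)^{A,B,C}$. Any two bracketings are connected by such moves and their inverses, and every triple of consecutive intervals occurs in a move. Therefore $(C_k)$ holds if and only if
\begin{equation}\label{eq:independent}
u^{T'}-u^T\in\fraka_N^k\quad\text{for all $N$ and all bracketings $T,T'$ of $12\cdots N$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Fix $N$ and write $\fraka=\fraka_N^k$. Let $u\in\hkrvk_2$. By Proposition \ref{prop:criterion}, it satisfies \eqref{eq:independent}. We claim that $[u^T,\fraka]\subset\fraka$ for every $T$.

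Given adjacent intervals $A,B$, choose a bracketing $T'$ containing $(A,B)$. By \eqref{eq:T} and Lemma \ref{lemma:ideal},
\begin{equation*}
[u^T,t^{A,B}]=[u^T-u^{T'},t^{A,B}]\in\fraka.
\end{equation*}
In particular, $[u^T,t^{i,i+1}+\dots+t^{i,j}]\in\fraka$ for all $i<j$. Taking differences gives $[u^T,t^{i,j}]\in\fraka$. As $[u^T,-]$ is a derivation and $\fraka$ is a Lie subalgebra containing $\frakt_N$, we get $[u^T,\frakt_N]\subset\fraka$. Since $J_N^k$ is an ideal, the claim follows.

Now let $u,v\in\hkrvk_2$. By \eqref{eq:T} and the claim, applied to both $u$ and $v$,
\begin{equation*}
[u,v]^{T'}-[u,v]^T=[u^{T'}-u^T,v^{T'}]+[u^T,v^{T'}-v^T]\in\fraka.
\end{equation*}
Thus $[u,v]$ satisfies \eqref{eq:independent}, and it lies in $\hkrvk_2$ by Proposition \ref{prop:criterion}.
\end{proof}

\subsection{The intersection}

\begin{theorem}\label{thm:intersection}
We have $\bigcap_{k\geq1}\hkrvk_2=\grt_1\oplus\K t$.
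\end{theorem}

\begin{proof}
In weight one, both sides equal $\K t$. Let $u$ have weight $w\geq2$. If $u\in\grt_1$, then $\delta u\in\frakt_3$, so every cabling of $\delta u$ lies in $\frakt_N$. Hence $u$ satisfies $(C_k)$ for all $k$, and lies in all $\hkrvk_2$ by Proposition \ref{prop:criterion}. Conversely, if $u\in\hkrv_2^{(w)}$, then $\delta u\in\frakt_3$ by Proposition \ref{prop:criterion} and Remark \ref{rmk:large}. So $u\in\grt_1$ by Proposition \ref{prop:grt}.
\end{proof}

Since $t$ is central, this is a direct sum of Lie algebras.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (3) are Theorems \ref{thm:lie} and \ref{thm:intersection}. In part (2), the spaces are nested by definition, they contain $\grt_1$ by part (3), and the first one is $\hkrv_2$ by Proposition \ref{prop:oneloop}.
\end{proof}

\appendix
\section{Special derivations, cyclic words and trees}

The conventions are those of \cite{AT}. Let $\lie_n$ be the completed free Lie algebra on $x_1,\dots,x_n$. The Lie algebra $\sder_n$ consists of the derivations $u$ of $\lie_n$ which kill $x_1+\dots+x_n$ and have the form $u(x_i)=[x_i,a_i]$. We require that $a_i$ contain no term proportional to $x_i$, which makes it unique, and write $u=(a_1,\dots,a_n)$. The weight of $u$ is the number of letters in the $a_i$.

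The space $\tr_n$ is spanned by the non-empty cyclic words $tr(x_{i_1}\cdots x_{i_w})$, and cabling acts on it by the substitution $x_i\mapsto x_{A_i}$. Expanding $a\in\lie_n$ in the free associative algebra as $a=\sum_i(\partial_ia)x_i$, one sets
\begin{equation*}
\dv(a_1,\dots,a_n)=\sum_{i=1}^n tr(x_i\,\partial_ia_i).
\end{equation*}

A trivalent tree in $\icg(n)$ with a chosen leg determines a Lie monomial: the chosen leg is the root, each other leg at $j$ stands for $x_j$, and the sign comes from the order of the edges. Let $a_i$ be the sum of these monomials over all legs at $i$. Sending the tree to $(a_1,\dots,a_n)$ gives a weight-preserving isomorphism from the span of trivalent trees modulo $\im d_0$ onto $\sder_n$ (\cite{Drinfeld}; \cite{SW}, Section 5).

Summing over all ways of reattaching the non-root legs substitutes $x_{A_j}$ for $x_j$, and reattaching the root selects the component. So the isomorphism intertwines the cabling of graphs with that of derivations. In particular, $\sder_S$ is the span of the trees with support contained in $S$.

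\end{document}
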